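\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\G}{\Gamma}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title[The $Spin(10)$ duality with any number of spinors]
{Elliptic hypergeometry of the $Spin(10)$ duality\\ with any number of spinors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berkooz, Cho, Kraus and Strassler proposed an $SU(N_f+2N_s-7)\times SP(2N_s-2)$
dual of the $4d$ $\mathcal N=1$ $Spin(10)$ theory with $N_f$ vectors and $N_s$
spinors. Spiridonov and Vartanov conjectured that the superconformal indices (SCIs)
agree for $N_s=1$, but found no index evidence for the general duality. We prove that
they agree for all $N_s\geq1$ and $N_f\geq0$ with $N_f+2N_s\geq9$. The bases $p,q$ are
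independent, and every global symmetry of the magnetic Lagrangian has its fugacity.
The proof rests on two further identities. The first is a transformation between
integrals on the root systems $D_n$ and $A_{r-1}$ for all $n\geq4$, $r\geq2$.
The second is an elliptic beta integral with two antisymmetric tensors,
whose value is a product over spinor weights.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many strongly coupled $\mathcal N=1$ gauge theories have a second description
with a different gauge group, as Seiberg discovered for supersymmetric QCD
\cite{Seiberg}. Some of the least understood examples involve spinor matter.
Pouliot \cite{P}, Pouliot and Strassler \cite{PS8,PS10}, and Kawano \cite{K}
related $Spin(7)$, $Spin(8)$ and $Spin(10)$ theories to unitary gauge theories
with a symmetric tensor. Berkooz, Cho, Kraus and Strassler (BCKS) \cite{BCKS}
then proposed a dual of $Spin(10)$ with arbitrary numbers of vectors and spinors,
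which generalizes these examples.

The superconformal index (SCI) \cite{KMMR,Rom} turns a duality into a precise
mathematical claim. It is an integral over the maximal torus of the gauge group.
A chiral superfield of $R$-charge $R$ contributes an elliptic gamma function
$\G((pq)^{R/2}\xi)$ for each of its weights $\xi$, and the vector superfield
supplies the measure. Dolan and Osborn \cite{DO} recognized in these expressions
the elliptic hypergeometric integrals (EHIs) of Spiridonov \cite{S1}. They
showed that Seiberg's duality corresponds to transformations proved by Rains
\cite{Rains}.

Spiridonov and Vartanov \cite{SV} wrote down SCIs for theories with spinors and
obtained a long list of conjectural identities. It includes the $Spin(10)$
duality with one spinor \cite[Sect.~5.8]{SV}. For the general BCKS duality they
reported that the index gave them no support, except when the theory confines or the
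dual group is simple, and they left open the question of repairing it.
Among later results, Ito and Noumi \cite{IN} evaluated the $G_2$ elliptic beta
integral, and Bajeot, Benvenuti and Sacchi \cite{BBS} derived $s$-confining
dualities with two-index tensors from the basic ones. Further index identities
were proved recently in \cite{HRW,KY}. These works do not treat the BCKS duality.

We show that at the level of SCIs this duality needs no repair. Theorem~\ref{main}
establishes the index identity for any number of spinors. The magnetic Lagrangian
has only an $SU(2)$ subgroup of the spinor flavor group, so the two indices are
compared on this subgroup.

The idea is to leave the symplectic gauge group ungauged at first. What remains
is an $SU(r)$ theory with a symmetric tensor and $m$ antiquarks. We transform its
SCI into a $D_{m+4}$-integral (Theorem~\ref{DA}), whose kernel is an
$SU(m+1)$-integral with a hidden Weyl symmetry. Residues reduce $D_{m+4}$ to $D_5$.
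The symplectic integration then turns the kernel into the contribution of all
the spinors, by an exact evaluation (Theorem~\ref{beta}).

Several tools come from earlier work. Replacing an antisymmetric tensor by a
symplectic integral is Gustafson's double integral method \cite{Gu}, known in
physics as deconfinement \cite{B,BBS}. Recurrences for EHIs were derived from
theta function identities in \cite{Rrec,RS}, and difference equations were used
in \cite{IN}. Expansions in fractional powers of $p$ appear in \cite{Rker}, and
the residue calculus goes back to \cite{vDS1}. On physical grounds,
Sakai \cite{Sakai} proposed an $SU(m+5)\times SO(2m+8)$ dual of the theory with a
symmetric tensor. Theorem~\ref{DA} has the same orthogonal factor but a
different kernel.

\section{Seiberg duality for $Spin(10)$ gauge group with many spinors}

\subsection{Notation and known integrals}
For $0<|p|,|q|<1$ let
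$$
\G(z)=\prod_{i,j\geq0}\frac{1-z^{-1}p^{i+1}q^{j+1}}{1-zp^iq^j},\qquad
\theta(z)=\theta(z;p)=(z;p)_\infty(p/z;p)_\infty,
$$
and $\kappa=(p;p)_\infty(q;q)_\infty$. A list of arguments, or an exponent
$\pm1$ in an argument, stands for a product. We use without comment
\begin{gather*}
\G(z)\G(pq/z)=1,\qquad \G(qz)=\theta(z)\G(z),\qquad
\lim_{z\to1}(1-z)\G(z)=\kappa^{-1},\\
\theta(pz)=\theta(1/z)=-z^{-1}\theta(z),\qquad 1/\G(z,q/z)=\theta(z;q).
\end{gather*}
The unitary, symplectic and orthogonal measures are
\begin{align*}
d\mu_r^X(x)&=\frac{\kappa^{r-1}}{r!}\prod_{a\neq b}\frac1{\G(x_a/x_b)}
\prod_{a=1}^{r-1}\frac{dx_a}{2\pi\ii x_a},\qquad x_1\cdots x_r=X,\\
d\mu^C_k(w)&=\frac{\kappa^k}{2^kk!}\prod_{i<j}\frac1{\G(w_i^{\pm1}w_j^{\pm1})}
\prod_{j=1}^k\frac{1}{\G(w_j^{\pm2})}\frac{dw_j}{2\pi\ii w_j},\\
d\mu^D_n(z)&=\frac{\kappa^n}{2^{n-1}n!}\prod_{i<j}\frac1{\G(z_i^{\pm1}z_j^{\pm1})}
\prod_{j=1}^n\frac{dz_j}{2\pi\ii z_j}.
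\end{align*}
Their densities are holomorphic. The contours are the tori
$|x_a|=|X|^{1/r}$ and $|w_j|=|z_j|=1$. Note that $d\mu_0^C=1$ and $d\mu_0^D=2$.

Put $\ord u=\log|u|/\log|pq|$. Consider those gamma functions outside the measure
which depend on the integration variables. We call an integral \emph{admissible}
if their arguments have positive order in the numerator and order less than $1$
in the denominator. For other parameter values an integral means the meromorphic
continuation from its admissible domain; see Appendix~\ref{app}.

We need two known identities. The first is the $C_k$ elliptic beta integral of
type I, introduced in \cite{vDS2} and proved in \cite{Rains}:
\begin{equation}\label{C}
\int d\mu_k^C(w)\prod_{i=1}^{2k+4}\prod_{j=1}^k\G(u_iw_j^{\pm1})
=\prod_{i<j}\G(u_iu_j),\qquad \prod_iu_i=pq.
\end{equation}
The second is the transformation \cite[Theorem 4.1]{Rains}, in rescaled variables.
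Let $i,j$ run from $1$ to $r+r'$, and let $\prod f_i=(pq)^r\prod\beta_i$ and
$X'=X\prod\beta_i$. Then
\begin{equation}\label{A}
\int d\mu_r^X(x)\prod_{a,i}\frac{\G(\beta_ix_a)}{\G(f_ix_a)}
=\prod_{i,j}\frac1{\G(f_j/\beta_i)}
\int d\mu_{r'}^{X'}(x')\prod_{a,i}\G(x'_a/\beta_i,\,f_i/x'_a).
\end{equation}

\subsection{$G=Spin(10)$ and $F=SU(N_f)\times SU(2)\times U(1)$}
Let
$$
k=N_s-1,\qquad r=N_f+2N_s-7,\qquad R=1-\frac8{N_f+2N_s}.
$$
The spinors form the irreducible $N_s$-dimensional representation of
$SU(2)\subset SU(N_s)$. We label $SU(2)$-representations by their dimensions.
The electric fields are
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
 & $Spin(10)$ & $SU(N_f)$ & $SU(2)$ & $U(1)$ & $U(1)_R$\\ \hline
$Q$ & $10$ & $f$ & 1 & $-2N_s$ & $R$\\
$P$ & $16$ & 1 & $k+1$ & $N_f$ & $R$\\ \hline
\end{tabular}
\end{center}
With $h_0=2kN_f/r$, $R_0=(1+2kR)/r$ and $T_S$ the symmetric tensor,
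the magnetic fields of \cite{BCKS} are
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
 & $SU(r)$ & $SP(2k)$ & $SU(N_f)$ & $SU(2)$ & $U(1)$ & $U(1)_R$\\ \hline
$q$ & $f$ & 1 & $\overline f$ & 1 & $2N_s-h_0$ & $1-R-R_0$\\
$q'$ & $f$ & $f$ & 1 & 2 & $-h_0$ & $1-R_0$\\
$\widetilde q$ & $\overline f$ & 1 & 1 & $2k+1$ & $h_0-2N_f$ & $1-2R+R_0$\\
$\Sigma$ & $\overline T_S$ & 1 & 1 & 1 & $2h_0$ & $2R_0$\\
$\phi$ & 1 & $f$ & 1 & $2k$ & $2N_f$ & $2R$\\
$M$ & 1 & 1 & $T_S$ & 1 & $-4N_s$ & $2R$\\
$N$ & 1 & 1 & $f$ & $2k+1$ & $2N_f-2N_s$ & $3R$\\ \hline
\end{tabular}
\end{center}

We absorb the $R$-charges into the fugacities. The vectors carry
$s_1,\dots,s_{N_f}$, and the spinors carry $tT^{j-k/2}$, $j=0,\dots,k$.
The balancing condition is
\begin{equation}\label{bal}
S^2t^{4k+4}=(pq)^{r-1},\qquad S=s_1\cdots s_{N_f}.
\end{equation}
For $Z=z_1\cdots z_5$ define the product over the sixteen spinor weights
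\begin{equation}\label{spinor}
\mathcal S(z;X)=\G(X)\prod_{1\leq i<j\leq5}\G(Xz_iz_j)\prod_{i=1}^5\G(XZ/z_i).
\end{equation}
The electric index is
\begin{equation}\label{IE}
I_E=\int d\mu^D_5(z)\prod_{i=1}^{N_f}\prod_{j=1}^5\G(s_iz_j^{\pm1})\;
\frac12\sum_{X:\,X^2ZT^k=t^2}\ \prod_{j=0}^k\mathcal S(z;XT^j).
\end{equation}
Averaging over the two roots $X$ is equivalent to the substitution
$z_j\to z_j^2$ made in \cite{SV}. The magnetic index is
\begin{equation}\label{IM}
I_M=\prod_{i\leq j}\G(s_is_j)\prod_{i=1}^{N_f}\prod_{l=-k}^k\G(t^2T^ls_i)
\int d\mu_k^C(w)\,\Psi(w)\prod_{j=1}^k\prod_{l=-k}^{k-1}\G(t^2T^{l+1/2}w_j^{\pm1}),
\end{equation}
where
\begin{equation}\label{Psi}
\Psi(w)=\int d\mu_r^{St^2}(y)\,
\frac{\prod_{a=1}^r\big[\prod_{i=1}^{N_f}\G(y_a/s_i)
\prod_{j=1}^k\G(y_aT^{\pm1/2}w_j^{\pm1})\big]}
{\prod_{a\leq b}\G(y_ay_b)\prod_{a=1}^r\prod_{l=-k}^k\G(t^2T^ly_a)}.
\end{equation}
The integral \eqref{Psi} is a specialization of \eqref{core} below. Where it is
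not admissible, it is defined by the continuation of \eqref{core}. We show in
Sect.~\ref{final} that the resulting integrand of \eqref{IM} is regular on $|w_j|=1$.

\begin{theorem}\label{main}
Let $N_s\geq1$, $N_f\geq0$ and $N_f+2N_s\geq9$. Assume \eqref{bal} and
\begin{equation}\label{dom}
|s_i|<1,\qquad |T|=1,\qquad |pq|<|t|^{2+1/(2k+2)}<1.
\end{equation}
Then $I_E=I_M$. Hence the two indices have the same meromorphic continuation
in all parameters subject to \eqref{bal}.
\end{theorem}

The inequality $N_f+2N_s\geq9$ means $r\geq2$. By \eqref{bal}, it is necessary for
$I_E$ to be admissible. The domain \eqref{dom} is never empty. For $N_f>0$ take
$|t|$ close to $1$. For $N_f=0$ the lower bound on $|t|$ reads $(k-3)(4k+5)<(2k+2)^2$,
which is true. The $R$-charges of the tables, with unimodular flavor fugacities,
satisfy \eqref{dom} when $N_f<30k+38$. This covers the asymptotically free range
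$N_f+2N_s<24$.

\section{Self-dual theories with an antisymmetric tensor}

\subsection{$W(D_n)$-symmetry}
Let $m\geq0$, $n=m+4$ and $g\in\{1,2\}$. Consider an $SU(m+g)$ theory with an
antisymmetric tensor, $n$ quarks and $2m+g$ antiquarks. Its parameters are
$X$, $v_1,\dots,v_n$, $c_1,\dots,c_m$ and $e_1,\dots,e_g$, subject to
$$
e_1\cdots e_g=(pq)^{g-1}XV,\qquad V=v_1\cdots v_n.
$$
Its SCIs without and with gauge singlets are
\begin{align}
A_g(v;X)&=\int d\mu^X_{m+g}(x)\prod_{a<b}\G(x_ax_b)\prod_a
\frac{\prod_{i}\G(v_ix_a)\prod_{l}\G(c_l/x_a)}
{\prod_{l}\G(c_lx_a)\prod_{h}\G(e_hx_a)},\label{Ag}\\
G_g(v;X)&=A_g(v;X)\prod_{i=1}^n\Big[\prod_{l=1}^m\G(c_l/v_i)\prod_{h=1}^g\G(e_h/v_i)\Big].
\label{Gg}
\end{align}
For $F\subset\{1,\dots,n\}$ write $v_F=\prod_{i\in F}v_i$ and $X^F=Xv_F$.
Let $v^F$ be obtained from $v$ by inverting the $v_i$ with $i\in F$, and let $V^F$
be the product of its entries. The map $(v,X)\mapsto(v^F,X^F)$ preserves $X^2V$.

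\begin{lemma}\label{sym}
If $|F|=3-g$, then $\G(XV)^{g-1}G_g(v;X)=G_1(v^F;X^F)$.
\end{lemma}

\begin{proof}
Put $d=m+g$. The complement $\bar F$ has $d+1$ elements. Let
$u=pq/(Xv_{\bar F})=pq/(X^FV^F)$. Use \eqref{C} of rank $d-1$, with the parameters
$x_a$, $v_i$ ($i\in\bar F$) and $u$, to express
$\prod_{a<b}\G(x_ax_b)\prod_{a,\,i\in\bar F}\G(v_ix_a)$ as an integral over $w$.
This gives
$$
A_g=\int d\mu^C_{d-1}(w)\,
\frac{\prod_j\G(uw_j^{\pm1})\prod_{j,\,i\in\bar F}\G(v_iw_j^{\pm1})}
{\prod_{i<j\in\bar F}\G(v_iv_j)\prod_{i\in\bar F}\G(uv_i)}
\int d\mu_d^X(x)\prod_a\frac{\prod_\beta\G(\beta x_a)}{\prod_f\G(fx_a)}.
$$
Here $\beta$ runs over $w_j^{\pm1}$ and $v_i$ ($i\in F$), and $f$ runs over
$c_l$, $pq/c_l$, $e_h$ and $u$. Both lists have $d+m+1$ entries, and
$\prod f=(pq)^dv_F$. So \eqref{A} applies, with $r'=m+1$ and $X'=X^F$. Its prefactor is
$$
\prod_j\frac{\prod_h\G(pq\,w_j^{\pm1}/e_h)}{\G(uw_j^{\pm1})}
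\prod_{i\in F}\frac{\G(pqv_i/u)\prod_l\G(c_lv_i)}{\prod_l\G(c_l/v_i)\prod_h\G(e_h/v_i)}.
$$
The $w$-integral now has the $2d+2$ parameters $x'_a$, $v_i$ ($i\in\bar F$) and
$pq/e_h$, whose product is $pq$. By \eqref{C} it equals
$$
\G(XV)^{1-g}\,\frac{\prod_{a<b}\G(x'_ax'_b)\prod_{a,\,i\in\bar F}\G(v_ix'_a)
\prod_{i<j\in\bar F}\G(v_iv_j)}
{\prod_{a,h}\G(e_h/x'_a)\prod_{h,\,i\in\bar F}\G(e_h/v_i)}.
$$
The factors $\G(e_h/x'_a)$ cancel, and $\G(u/x'_a)=1/\G(X^FV^Fx'_a)$.
The $x'$-integral is therefore $A_1(v^F;X^F)$. The other factors containing $u$ give
$\prod_{i=1}^n\G(X^FV^F/v^F_i)$. Collecting the remaining ones gives the claim.

To justify the interchanges of integration, take a small $\delta>0$ and put
$\ord v_i=0$ on $F$, $\ord v_i=\delta$ on $\bar F$, $\ord X=d\delta$ and
$\ord c_l=1/2$. If $g=2$, take $|e_1|=|e_2|$. Near such a point all the integrals
above are admissible. The general case follows by continuation.
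\end{proof}

For $g=1$ the lemma says that $G_1$ is invariant under the Weyl group $W(D_n)$.
With $z^*=(z_1^{-1},z_2,\dots,z_n)$ define
\begin{equation}\label{Phi}
\Phi_m(z)=\Phi_m(z;c,t^2)=\frac14\sum_{v=z,\,z^*}\ \sum_{X:\,X^2V=t^2}G_1(v;X).
\end{equation}
This function is single-valued, and it is invariant under all permutations and
inversions of the $z_j$. It is holomorphic near the unit torus if
\begin{equation}\label{hol}
|pq|<|t|^{1+\frac1{m+1}}<1,\qquad |pq|\,|t|^{-\frac1{m+1}}<|c_l|<|t|^{\frac1{m+1}},
\end{equation}
because then $A_1$ is admissible and the singlet factors have no poles.
For $m=0$ there is no integration:
\begin{equation}\label{m0}
G_1(v;X)=\frac1{\G(X^2V)}\prod_{i=1}^4\G(Xv_i,\,XV/v_i).
\end{equation}
This is the contribution of one $Spin(8)$ spinor and one singlet.

\subsection{A contiguous relation}
Let $\Theta_d(a)$ be the space of holomorphic functions on $\mathbb C^*$ with
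$f(p\omega)=(-\omega)^{-d}a^{-1}f(\omega)$. It contains
$\theta(a_1\omega)\cdots\theta(a_d\omega)$ whenever $a_1\cdots a_d=a$.
A nonzero element has $d$ zeros modulo $p^{\mathbb Z}$, and there is a unique
element with given values at $d$ generic points. We also use the residue theorem:
if $\Omega(p\omega)=\Omega(\omega)$, the residues of $\Omega\,d\omega/\omega$
modulo $p^{\mathbb Z}$ sum to zero.

\begin{lemma}\label{contig}
For every $W\in\Theta_n(q/t^2)$,
\begin{equation}\label{cont}
\sum_{j=1}^n\ \sum_{\omega=z_j,\,1/z_j}
\frac{W(\omega)\prod_l\theta(c_l/q\omega)}{\prod_{i\neq j}\theta(\omega z_i^{\pm1})}\,
\Phi_m(z_1,\dots,z_{j-1},q\omega,z_{j+1},\dots,z_n)=0.
\end{equation}
\end{lemma}

\begin{proof}
Fix a generic pair $(v,X)$ with $X^2V=t^2/q$, and put $\alpha=XV$.
At the $2n$ points $\omega=v_j^{\pm1}$ define
\begin{gather*}
\gamma(v_j)=G_1(v|_{v_j\to qv_j};X),\qquad
\gamma(1/v_j)=G_1(v|_{v_j\to v_j/q};qX),\\
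u(\omega)=\gamma(\omega)\,\theta(\omega^2)\prod_l\theta(c_l/q\omega).
\end{gather*}
By Lemma~\ref{sym}, these values do not change if $(v,X)$ is replaced by
$(v^F,X^F)$ with $|F|=2$. Let $U\in\Theta_n(t^2/q)$ agree with $u$ at
$v_1,\dots,v_n$. We claim that it agrees with $u$ at all $2n$ points.

Definitions \eqref{Ag} and \eqref{Gg} give
$u(v_j)\theta(\alpha/v_j)=\theta(v_j^2)K(v_j)$. Here $K(\omega)$ is the expression
\eqref{Gg} with $e_1=q\alpha$ and with $\prod_a\theta(\omega x_a)$ inserted in the
integrand, so $K\in\Theta_{m+1}(X)$. The function
$U(\omega)\theta(\alpha/\omega)-\theta(\omega^2)K(\omega)$ lies in $\Theta_{n+1}(pX)$
and vanishes at $v_1,\dots,v_n$. It is therefore a constant multiple of
$$
H(\omega)=\theta(1/\alpha\omega)\prod_{j=1}^n\theta(\omega/v_j).
$$
Evaluate this relation at the four zeros $\eta=\pm1,\pm\sqrt p$ of $\theta(\omega^2)$.
We find that the vector $(U(\eta))_\eta$ is proportional to the vector with components
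$$
\frac{H(\eta)}{\theta(\alpha/\eta)}=\prod_{j=1}^n\theta(\eta/v_j)\times
\begin{cases}-\eta/\alpha,&\eta^2=1,\\ 1/\alpha^2,&\eta^2=p.\end{cases}
$$
Passing to $(v^F,X^F)$ with $|F|=2$ replaces $\alpha$ by $\alpha/v_F$. Also
$\theta(\eta v)=-\eta v\,\theta(\eta/v)$ for $\eta^2=1$, and
$\theta(\eta v)=\theta(\eta/v)$ for $\eta^2=p$. So all four components
are multiplied by the same number $v_F^2$.

Let $U^F\in\Theta_n(t^2/q)$ agree with $u$ at the points $v_j^F$. By what we have just
shown, there is a constant $\lambda$ such that
$$
\big(U^F(\omega)-U(\omega)\big)\theta(\alpha/\omega)-\lambda H(\omega)\in\Theta_{n+1}(pX)
$$
vanishes at the four points $\eta$. It also vanishes at the $n-2$ points $v_j$,
$j\notin F$, and hence identically. Setting $\omega=\alpha$ gives $\lambda=0$.
Thus $U^F=U$, which proves the claim.

The residue theorem for $U(\omega)W(\omega)/\prod_j\theta(\omega v_j^{\pm1})$
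now gives \eqref{cont} with $\gamma(\omega)$ in place of $\Phi_m$.
It remains to average over $v=z,z^*$ and the two roots $X$.
\end{proof}

\section{An $s$-confining theory with two antisymmetric tensors}

Take an $SU(d)$ theory, $d\geq2$, with two antisymmetric tensors, five quarks and
$2d-3$ antiquarks. With $Z=v_1\cdots v_5$ and $\chi=X^2Z$, its SCI including singlets is
\begin{multline}\label{K}
K_d(v;X)=\prod_{i=1}^5\prod_{j=0}^{d-2}\G(\chi T^j/v_i)
\int d\mu_d^X(x)\prod_{a<b}\G(x_ax_b,\,Tx_ax_b)\\
\times\prod_{a=1}^d\frac{\prod_{i=1}^5\G(v_ix_a)\prod_{j=0}^{d-3}\G(\chi T^j/x_a)}
{\prod_{j=0}^{d-2}\G(\chi T^jx_a)}.
\end{multline}

\begin{theorem}\label{beta}
For all $k\geq0$,
\begin{equation}\label{Keval}
\frac{\prod_{i=1}^5\G(XT^kZ/v_i)}{\G(XT^{k+1})}\,K_{2k+2}(v;X)
=\prod_{j=0}^k\mathcal S(v;XT^j).
\end{equation}
\end{theorem}

\begin{proof}
We derive a recursion in $d\geq3$. Write $d=2\nu+3-\sigma$ with $\sigma\in\{0,1\}$, and put
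$$
u=\frac{pq}{Xv_5^\sigma T^{\nu+1-\sigma}},\qquad P=\frac{XZT^\nu}{v_5^\sigma},\qquad
v^*=(v_1^{-1},v_2,\dots,v_5).
$$
All integrals below are admissible near $|T|=|v_1|=1$ when
$|X|,|v_2|,\dots,|v_5|$ are slightly less than $1$. We may therefore interchange them.

Apply \eqref{C} of rank $\nu$ with the parameters $T^{1/2}x_a$, $T^{-1/2}u$ and,
if $\sigma=1$, $T^{-1/2}v_5$. It removes the factors $\G(Tx_ax_b)$ and
$\G(v_5x_a)^\sigma$, and the integral in \eqref{K} becomes
$$
\G(uv_5/T)^{-\sigma}\int d\mu_\nu^C(w)\,A_2\prod_j
\G(T^{-1/2}uw_j^{\pm1})\,\G(T^{-1/2}v_5w_j^{\pm1})^\sigma .
$$
Here $A_2$ has $m=d-2$, $c=(\chi,\chi T,\dots,\chi T^{d-3})$ and $e=(\chi T^{d-2},u)$.
Its $d+2$ quark parameters are $v_1,\dots,v_{5-\sigma}$ and $T^{1/2}w_j^{\pm1}$.
Their product $V$ satisfies $XV=P$, and $e_1e_2=pqP$ as required.
Lemma~\ref{sym} with $F=\{1\}$ gives
\begin{multline*}
A_2=A_1\prod_{j=0}^{d-3}\frac{\G(\chi T^jv_1)}{\G(\chi T^j/v_1)}\;
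\frac{\prod_{i=2}^{5-\sigma}\G(P/v_1v_i)}{\prod_{i=1}^{5-\sigma}\G(\chi T^{d-2}/v_i,\,u/v_i)}\\
\times\prod_j\frac{\G(T^{-1/2}Pw_j^{\pm1}/v_1)}
{\G(\chi T^{d-5/2}w_j^{\pm1},\,T^{-1/2}uw_j^{\pm1})}.
\end{multline*}
The integral $A_1$ has $d-1$ variables $x'_a$ with product $Xv_1$. In it $v_1$ is
inverted and $e_1=P/v_1$.

The $w$-integral is again of the form \eqref{C}. Its parameters are
$$
T^{1/2}x'_a,\qquad T^{-1/2}P/v_1,\qquad pq\,T^{5/2-d}/\chi,\qquad
\text{and }T^{-1/2}v_5\text{ if }\sigma=1,
$$
and their product is $pq$. Its value is
\begin{multline*}
\prod_{a<b}\G(Tx'_ax'_b)\prod_a\frac{\G(v_5x'_a)^\sigma\,\G(Px'_a/v_1)}{\G(\chi T^{d-3}/x'_a)}
\times\G(u/v_1)\left(\frac{\G(XZT^{\nu-1}/v_1)}{\G(\chi T^{d-2}/v_5)}\right)^{\sigma}.
\end{multline*}
The $x'$-dependent factors turn the integrand of $A_1$ into that of
$K_{d-1}(v^*;Xv_1)$, which has the same $\chi$. Collecting the others, we get
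$$
\frac{K_d(v;X)}{K_{d-1}(v^*;Xv_1)}
=\G(XT^{\nu+1},\,XZT^{\nu-1}/v_1)^\sigma\prod_{i=2}^{5-\sigma}\G(P/v_1v_i,\;pqv_i/u).
$$
Use this for $d=2k+2$ at $(v;X)$, and then for $d=2k+1$ at $(v^*;Xv_1)$:
\begin{align*}
\frac{K_{2k+2}(v;X)}{K_{2k+1}(v^*;Xv_1)}&=\G(XT^{k+1},\,XT^{k-1}Z/v_1)
\prod_{2\leq i<j\leq5}\G(XT^kv_iv_j),\\
\frac{K_{2k+1}(v^*;Xv_1)}{K_{2k}(v;X)}&=\prod_{i=2}^5\G(XT^{k-1}Z/v_i,\;XT^kv_1v_i).
\end{align*}
So the left side of \eqref{Keval} is multiplied by $\mathcal S(v;XT^k)$ when
$k-1$ is replaced by $k$. Finally, \eqref{C} of rank one gives
$K_2=\G(X,XT)\prod_{i<j}\G(Xv_iv_j)$, which is the case $k=0$.
\end{proof}

\section{Duality for $SU(r)$ gauge group with a symmetric tensor}

\subsection{The $D_n\leftrightarrow A_{r-1}$ transformation}
Let $r\geq2$, $m\geq0$, $n=m+4$ and $L=n+r$. Consider an $SU(r)$ theory with a
conjugate symmetric tensor, $L$ quarks and $m$ antiquarks. In this section
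$s_1,\dots,s_L$ and $c_1,\dots,c_m$ are independent variables, $S=s_1\cdots s_L$, and
$t^2$, $Y$ are defined by
\begin{equation}\label{bal2}
S^2t^2c_1\cdots c_m=(pq)^{r-1},\qquad Y=St^2.
\end{equation}
The SCI is
\begin{equation}\label{core}
C(s;c)=\int d\mu_r^Y(y)\,
\frac{\prod_{a,i}\G(y_a/s_i)}{\prod_{a\leq b}\G(y_ay_b)\prod_{a,l}\G(c_ly_a)}.
\end{equation}
It is admissible, for example, if $|c_l|=1$, all $|s_i|$ are equal, and
$\ord y_a$ is slightly less than $1/2$. Put
\begin{gather*}
\Pi(s;c)=\prod_{i\leq j}\G(s_is_j)\prod_{l,i}\G(c_ls_i),\qquad M_m=\Pi(s;c)\,C(s;c),\\
E_m=\int d\mu_n^D(z)\,\Phi_m(z;c,t^2)\prod_{i=1}^L\prod_{j=1}^n\G(s_iz_j^{\pm1}).
\end{gather*}
The last integral is admissible if $|s_i|<1$ and \eqref{hol} holds. These
conditions are compatible with \eqref{bal2} for $|t|,|c_l|$ close to $1$.

\begin{theorem}\label{DA}
For all $m\geq0$ and $r\geq2$ one has $E_m=M_m$.
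\end{theorem}

By \eqref{m0}, the case $m=0$ is the index identity for the $Spin(8)$ duality of
\cite{PS8}, considered in \cite[Sect.~5.5]{SV}.

We fix $r$ throughout the proof. For $m\geq r$ we show that $E_m$ and $M_m$ obey
the same difference equations, and that these force $E_m/M_m$ to depend on $s$ only
through $S$. We then lower $m$ to zero and compute the ratio.

\subsection{Difference equations}\label{diff}
Let $m\geq r$ and $0<q<1$. Choose a small rational $\delta>0$ and put
$$
s_i=p^\delta\hat s_i,\qquad c_l=p^\gamma\hat c_l,\qquad
\gamma=\frac{r-1-2(L+1)\delta}m .
$$
Then $t$, $x_a$ and $y_a$ scale as $p^\delta$, $p^{\delta/(m+1)}$ and $p^{(L+2)\delta/r}$.
Since $0<(r-1)/m<1$, every gamma function in $E_m$ and $M_m$ outside the measures
has an argument scaling as $p^\beta$ with $0<\beta<1$. Keep the hatted parameters in
a compact set and let $p>0$ be small. All integrals are then admissible. The
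integration variables can also be rescaled by bounded factors without meeting poles
of these gamma functions.

Let $\tau_i$ be the shift $s_i\to qs_i$, with $t^2$ and $Y$ changing according to
\eqref{bal2}. For $I\subset\{1,\dots,L\}$ write $s_I=\prod_{i\in I}s_i$.

\begin{lemma}\label{eqs}
In this regime both $f=E_m$ and $f=M_m$ satisfy
\begin{equation}\label{R1}
\sum_{i\in I}\frac{s_i}{\prod_{j\in I\setminus i}\theta(s_is_j^{\pm1})}\,\tau_if=0,
\qquad |I|=n+2,
\end{equation}
and
\begin{equation}\label{R2}
\sum_{i\in I}\frac{\theta(s_I/Ys_i)\,\theta(s_i^2/q^2)\prod_{j=1}^L\theta(s_is_j/q)
\prod_l\theta(c_ls_i/q)}{\prod_{j\in I\setminus i}\theta(s_j/s_i)}\,\tau_i^{-1}f=0,
\qquad |I|=r+1.
\end{equation}
Here and in the proof, $t^2$ and $Y$ denote their common values at the shifted points.
\end{lemma}

\begin{proof}
The residue theorem for
$\omega\theta(\omega^2)\prod_j\theta(\omega b_j^{\pm1})/\prod_i\theta(\omega a_i^{\pm1})$
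gives the standard identity
\begin{equation}\label{lag}
\sum_{i=1}^{d+2}\frac{a_i\prod_{j=1}^d\theta(a_ib_j^{\pm1})}
{\prod_{j\neq i}\theta(a_ia_j^{\pm1})}=0.
\end{equation}

\emph{Equation \eqref{R1} for $E_m$.} The shift $\tau_i$ inserts
$\prod_j\theta(s_iz_j^{\pm1})$ in a common integrand, so \eqref{lag} applies.

\emph{Equation \eqref{R2} for $M_m$.} The ratio $\tau_i^{-1}\Pi/\Pi$ cancels all
factors in the numerator of \eqref{R2} except the first. In $C$ the shift inserts
$\prod_a\theta(y_a/s_i)$. The sum of the integrands vanishes by the residue theorem for
$\theta(s_I/Y\omega)\prod_a\theta(y_a/\omega)/\prod_{j\in I}\theta(s_j/\omega)$.

\emph{Equation \eqref{R1} for $M_m$.} Here $qSY\prod c_l=(pq)^{r-1}$. This makes
$$
\Omega(\omega)=\frac{\omega\,\theta(\omega^2)\theta(q\omega^2)\prod_{j\notin I}\theta(s_j\omega)
\prod_l\theta(c_l\omega)}{\prod_{j\in I}\theta(\omega/s_j)\prod_a\theta(y_a/q\omega)}
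$$
invariant under $\omega\to p\omega$. Up to a common factor, its residue at $s_i$ is
the insertion in \eqref{core} produced by the $i$th term of \eqref{R1}.
We may therefore insert the residues at $\omega=y_a/q$ instead, namely
$$
\sum_a\frac{(y_a/q)\,\theta(y_a^2/q^2)\theta(y_a^2/q)\prod_{j\notin I}\theta(s_jy_a/q)
\prod_l\theta(c_ly_a/q)}{\prod_{j\in I}\theta(y_a/qs_j)\prod_{b\neq a}\theta(y_b/y_a)}.
$$
The measure cancels the poles of $1/\theta(y_b/y_a)$. The other denominators only
change $\G(y_a/s_j)$ into $\G(y_a/qs_j)$. Hence in the $a$th term we can substitute
$y_a\to qy_a$ and move the contour to the torus of $d\mu_r^{Y/q}$.
We obtain the integrand of \eqref{core} multiplied by
$$
\sum_a\frac{y_a\prod_{j\notin I}\theta(y_as_j^{\pm1})}{\prod_{b\neq a}\theta(y_ay_b^{\pm1})}.
$$
This vanishes by \eqref{lag}, since $L-|I|=r-2$.

\emph{Equation \eqref{R2} for $E_m$.} Here $S^2t^2\prod c_l=q^2(pq)^{r-1}$ and $qY=St^2$.
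This makes
$$
\Omega(\omega)=\frac{\theta(s_I/qY\omega)\,\theta(\omega^2)\prod_{i=1}^L\theta(s_i\omega)
\prod_l\theta(c_l\omega)}{\prod_{i\in I}\theta(s_i/q\omega)\prod_j\theta(\omega z_j^{\pm1})}
$$
invariant under $\omega\to p\omega$. Its residues at $\omega=s_i/q$ are the
insertions produced by \eqref{R2}. We replace them by the residues at $z_j^{\pm1}$.
Up to a common constant, the one at $1/z_j$ is
$$
\frac{\theta(s_Iz_j/qY)\prod_{i=1}^L\theta(s_i/z_j)\prod_l\theta(c_l/z_j)}
{\prod_{i\in I}\theta(s_iz_j/q)\prod_{i\neq j}\theta(z_i^{\pm1}/z_j)}.
$$
As before, the denominators are absorbed by the measure and the gamma functions.
Substitute $z_j\to qz_j$ and move the contour back to the unit circle.
This yields $d\mu_n^D\prod\G(s_iz_j^{\pm1})$ times the term $\omega=z_j$ of
\eqref{cont}, with
$$
W(\omega)=\theta(s_I\omega/Y)\prod_{i\notin I}\theta(s_i\omega)\in\Theta_n(S/Y)=\Theta_n(q/t^2).
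$$
By inversion symmetry, the residue at $z_j$ yields the term $\omega=1/z_j$.
The total vanishes by Lemma~\ref{contig}.
\end{proof}

\subsection{Uniqueness of the solution}
Stay in the regime of Sect.~\ref{diff}. Write $p=\varepsilon^D$, with the integer
$D$ chosen to clear the denominators of all exponents. The expansion
$$
\log\G(u)=\sum_{j\geq1}\frac{u^j-(pq/u)^j}{j(1-p^j)(1-q^j)},\qquad |pq|<|u|<1,
$$
shows that $E_m$ and $M_m$ are convergent power series in $\varepsilon$.
Their coefficients are Laurent polynomials in $\hat s$. Indeed, the densities of the
measures do not involve $\hat s$, a monomial in $x$ or $y$ integrates to a multiple
of a power of $X$ or $Y$, and odd powers of $X$ cancel in \eqref{Phi}.
The constant term of $M_m$ is the total mass of $d\mu_r^Y$ at $p=0$, which is positive.

Let $f\neq0$ be any series of this kind satisfying \eqref{R1} and \eqref{R2}.
Let $f_0$ be its lowest nonzero coefficient. The argument $s_I/Ys_i$ scales as
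$p^{-(n+2)\delta}$, and we may assume $(n+2)\delta<1$. Then
$\theta(s_I/Ys_i)\sim-s_I/Ys_i$. At leading order the two equations become
\begin{equation}\label{lim}
\sum_{i\in I}\frac{\tau_if_0}{\prod_{j\in I\setminus i}(\hat s_i-\hat s_j)}=0,\qquad
\sum_{i\in I}\frac{\hat s_i^{\,r-1}\,\tau_i^{-1}f_0}{\prod_{j\in I\setminus i}(\hat s_i-\hat s_j)}=0,
\end{equation}
with $|I|=n+2$ and $|I|=r+1$ respectively.

Let $\hat s^\mu$ be the leading monomial of $f_0$ in the lexicographic order
$\hat s_1>\dots>\hat s_L$. Multiply \eqref{lim} by the Vandermonde product over $I$.
In the first equation the leading monomial comes only from the two largest indices
$i<j$ of $I$, with opposite signs. Hence $q^{\mu_i}=q^{\mu_j}$. Varying $I$, we get
$\mu_{n+1}=\dots=\mu_L$. In the second equation the same holds for the two smallest
indices of $I$, which gives $\mu_1=\dots=\mu_{n+1}$. So $\hat s^\mu$ is a power
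of $\hat s_1\cdots\hat s_L$.

Write $\langle f\rangle$ for the part of $f$ consisting of powers of
$\hat s_1\cdots\hat s_L$. We have shown that a solution with $\langle f\rangle=0$ is zero.
Apply this to $f=\langle M_m\rangle E_m-\langle E_m\rangle M_m$. It is a solution,
because $S$ has the same value in all terms of each equation. It follows that
\begin{equation}\label{ratio}
E_m=\lambda_m(S;c)\,M_m
\end{equation}
for $m\geq r$, where $\lambda_m$ is meromorphic and also depends on $p,q$.
By continuation, \eqref{ratio} holds for all values of the parameters.

\subsection{Reduction of the number of flavors}
Let $m\geq1$ and consider the divisor $c_ms_L=1$. On it the factors $\G(y_a/s_L)$
and $\G(c_my_a)$ in \eqref{core} cancel. The divisor meets the admissible domain of $C$:
in the example after \eqref{core}, take $|s_L|=1$ and the other $|s_i|$ equal. Thus
\begin{equation}\label{Mres}
\frac{M_m}{\G(c_ms_L)}\bigg|_{c_ms_L=1}
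=\G(s_L^2)\prod_{i<L}\G(s_is_L^{\pm1})\prod_{l<m}\G(c_ls_L)\;M_{m-1}.
\end{equation}
Here $M_{m-1}$ depends on the remaining parameters, and its value of $t^2$ is $t^2/c_m$.
We show that $E_m$ obeys the same relation.

Take $\rho>1$ close to $1$, and let $|c_m|=\rho^{-1}$, $|c_l|=\rho^{-2}$ for $l<m$,
$|t|=\rho^{-3/4}$, and $|s_i|<1$ for $i<L$. Suppose that $\rho^{-1}\leq|v_n|\leq1$ and
that the other $v_i$ are unimodular. Then $\rho^{-3/4}\leq|X|\leq\rho^{-1/4}$, so $A_1$
is admissible. The only singular factor of $G_1$ is $\G(c_m/v_n)$.

At $v_n=c_m$ the integral $A_1$ becomes the integral $A_2$ for $m-1$, with
$e_1=pq/c_m$ and $e_2=XV'c_m$. Here $v'=(v_1,\dots,v_{n-1})$ and $V'=V/v_n$.
Comparing the singlets gives
$$
\frac{G_1(v;X)}{\G(c_m/v_n)}\bigg|_{v_n=c_m}
=\prod_{l<m}\G(c_l/c_m)\prod_{i<n}\G(c_mv_i^{\pm1})\;\G(XV')\,G_2(v';X).
$$
Lemma~\ref{sym} with $g=2$ now shows that
\begin{equation}\label{Phires}
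\frac{\Phi_m(z)}{\G(c_m/z_n)}\bigg|_{z_n=c_m}
=\prod_{l<m}\G(c_l/c_m)\prod_{j<n}\G(c_mz_j^{\pm1})\;\Phi_{m-1}(z_1,\dots,z_{n-1}),
\end{equation}
with $t^2/c_m$ in place of $t^2$ on the right.

Move $s_L$ outside the unit circle and use \eqref{res}. The term $J=\emptyset$ is
regular at $c_ms_L=1$. The other term is
$$
\G(s_L^2)\prod_{i<L}\G(s_is_L^{\pm1})\int d\mu^D_{n-1}(z)\,\Phi_m(z,1/s_L)
\prod_j\frac{\prod_{i<L}\G(s_iz_j^{\pm1})}{\G(z_j^{\pm1}/s_L)}.
$$
Together with \eqref{Phires}, this gives \eqref{Mres} with $E$ in place of $M$.

The divisor $c_ms_L=1$ projects onto the whole space of $(S;c)$, so
\eqref{ratio} can be restricted to it. Therefore \eqref{ratio} holds for every $m\geq0$, with
\begin{equation}\label{desc}
\lambda_m(S;c_1,\dots,c_m)=\lambda_{m-1}(Sc_m;c_1,\dots,c_{m-1}).
\end{equation}
This uses $M_{m-1}\not\equiv0$, which follows from \eqref{Mres} and \eqref{bar} below.

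\subsection{The normalization}
Let $m=0$ and $B=t^2s_1s_2s_3s_4=Y/(s_5\cdots s_L)$. Take
$|s_1|=\dots=|s_4|=\rho$ slightly greater than $1$ and $|s_5|=\dots=|s_L|$,
with generic phases. Let $B\to1$ from $|B|<1$. Then $|t|$ tends to $\rho^{-2}$ from below.
By \eqref{bal2}, $\ord s_5$ is close to $(r-1)/2r$, which lies in $(0,1/2)$.

The integral $C$ is admissible for $|B|<1$ close to $1$. In the limit its contour is
pinched at the $r!$ permutations of $y=(s_5,\dots,s_L)$. At these points the factors
$\G(s_a/s_b)$, $a\neq b>4$, cancel the density of the measure.
Formula \eqref{pinch} gives
\begin{equation}\label{bar}
\lim_{B\to1}\frac{M_0}{\G(B)}=\prod_{i\leq j\leq4}\G(s_is_j)\prod_{i\leq4<a}\G(s_as_i^{\pm1}).
\end{equation}

For $E_0$ use \eqref{res} with $O=\{1,2,3,4\}$. In a term with $J\neq O$, the arguments
in the numerator of \eqref{m0} have modulus at most $|t|\rho^{3/2}<\rho^{-1/2}$.
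Such terms stay finite. The term $J=O$ is the right side of \eqref{bar} multiplied by
$$
\frac{2\,\Phi_0(s_1,s_2,s_3,s_4)}{\prod_{i<j\leq4}\G(1/s_is_j)}.
$$
Exactly one of the four terms in \eqref{Phi} is singular. It is
$$
\frac{\G(\beta)\,\G(\beta/s_1s_2s_3s_4)}{4\,\G(t^2)}\prod_{i<j\leq4}\G(\beta/s_is_j),
\qquad \beta=\sqrt B\to1.
$$
Since $\G(\beta)/\G(B)\to2$ and $\G(\beta/s_1s_2s_3s_4)/\G(t^2)\to1$, the limit of
$E_0/\G(B)$ is also \eqref{bar}. The product $S$ varies freely on $B=1$, so
$\lambda_0=1$. By \eqref{desc}, $\lambda_m=1$ for all $m$. This proves Theorem~\ref{DA}.

\section{Reduction from $Spin(2n)$ to $Spin(10)$ gauge group}\label{final}

\subsection{The Higgs limit}
We now prove Theorem~\ref{main}. In Theorem~\ref{DA} take $m=2k+1$, so that $n=2k+5$
and $L=N_f+4k$. Call the $L$ quark parameters
$$
s_1,\dots,s_{N_f},\qquad a_1,\dots,a_{2k},\qquad a'_1,\dots,a'_{2k}.
$$
From now on $s$ denotes the first group only. Assume $|s_i|<1$ and \eqref{hol}.
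Let the $a_j$ be generic with modulus slightly greater than $1$, and let $a'_j$ be
close to $1/a_j$.

Expand $E_m$ by \eqref{res}, with $O$ labelling the $a_j$, and divide by
$\Pi(s,a,a';c)$. This product contains each $\G(a_ja'_j)$ once. A term of \eqref{res}
contains $\G(a_ja'_j)$ only if $j\in J$. Hence $C(s,a,a';c)$ is holomorphic at a
generic point of the locus $a'=1/a$, and only the term $J=O$ survives there.

In this term the factors $\G(a'_jz_i^{\pm1})$ cancel the denominators
$\G(z_i^{\pm1}/a_j)$. On the same locus,
$$
\frac{\prod_{i,j}\G(a'_i/a_j)}{\prod_{i<j}\G(1/a_ia_j)}=\prod_{i\leq j}\G(a'_ia'_j).
$$
So the coefficient of the term $J=O$ cancels all the $c$-independent factors of $\Pi$
that involve $a$ or $a'$. We obtain
\begin{equation}\label{higgs}
\Pi(s;c)\,C(s,a,1/a;c)=\int d\mu_5^D(z)\,
\frac{\Phi_{2k+1}(z,a)}{\prod_{l,j}\G(c_la_j^{\pm1})}\prod_{i,j}\G(s_iz_j^{\pm1}).
\end{equation}
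By \eqref{hol}, the right side is holomorphic for all $a$ near the unit torus.
It thus gives the continuation of the left side to that region.

\subsection{Integration over the symplectic group}
In \eqref{higgs} put
$$
c_l=t^2T^l\quad(-k\leq l\leq k),\qquad a=(T^{1/2}w_1^{\pm1},\dots,T^{1/2}w_k^{\pm1}).
$$
Then \eqref{bal2} becomes \eqref{bal}, conditions \eqref{hol} follow from \eqref{dom},
and $C$ becomes $\Psi(w)$. In particular, $\Pi(s;c)\Psi(w)$ is holomorphic near
$|w_j|=1$, as stated after \eqref{Psi}.

Substitute \eqref{higgs} and \eqref{Phi} in \eqref{IM}. Under \eqref{dom} all
resulting integrals are admissible, so we may integrate over $w$ first.
Consider one term $G_1(v,a;X)$ of \eqref{Phi}. Here $v=z$ or $z^*$ has five
components with product $Z$, and $X^2ZT^k=t^2$. Thus the $c_l$ are the numbers
$\chi T^j$, $0\leq j\leq2k$, with $\chi=X^2Z$, and $e_1=XZT^k$.

The singlets $\G(c_l/a_j)$ of $G_1$ cancel half of the denominator in \eqref{higgs}.
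The factors of the field $\phi$ in \eqref{IM} cancel the other half, except for
$\prod_j\G(t^2T^{k+1/2}w_j^{\pm1})$. What remains is the integral \eqref{C} with parameters
$$
T^{1/2}x_1,\ \dots,\ T^{1/2}x_{2k+2},\qquad XZT^{k-1/2},\qquad pq\,t^{-2}T^{-k-1/2},
$$
whose product is $pq$. Its value is
$$
\frac1{\G(XT^{k+1})}\prod_{a<b}\G(Tx_ax_b)\prod_a\frac{\G(XZT^kx_a)}{\G(\chi T^{2k}/x_a)}.
$$
This turns the integrand of $A_1$ into that of $K_{2k+2}(v;X)$. The singlets
$\G(c_l/v_i)$ supply the prefactor of \eqref{K}, and the singlets $\G(e_1/v_i)$
complete the left side of \eqref{Keval}. By Theorem~\ref{beta}, the term under
consideration contributes $\prod_{j=0}^k\mathcal S(v;XT^j)$.

The measure $d\mu_5^D$ and the vector factors are invariant under $z\to z^*$.
The terms with $v=z$ and $v=z^*$ therefore have equal integrals, and their sum is
\eqref{IE}. Hence $I_M=I_E$, and Theorem~\ref{main} is proved.

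\section{Conclusion}

We have proved the equality of SCIs for the BCKS duality whenever
$N_f+2N_s\geq9$, that is, whenever the electric integral has an admissible domain.
The case $N_s=1$ is the conjecture of \cite[Sect.~5.8]{SV}. The general case answers
the question about quiver duals left open there. Theorem~\ref{DA} also extends the
$Spin(8)$ identity to $SU(r)$ theories with any number of antiquarks.

The result has two limitations. For $N_s\geq3$ the spinor fugacities are restricted
to a geometric progression. This restriction belongs to the duality itself, since
the rest of $SU(N_s)$ is not a symmetry of the magnetic Lagrangian. We have not
found a magnetic integral for independent spinor fugacities. Also, equality of
indices is a test of the physical duality and does not prove it.

\appendix
\section{Analytic continuation and residues}\label{app}

{\bf Meromorphy.} Continuation of EHIs in their parameters is standard
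\cite[Sect.~10]{Rains}. Here is a short argument that covers all our integrals.
After rescaling and reflection, each is a specialization of
$\int h(z)\prod_j\G(a_jz^{\lambda_j})\,dz/z$ over a unit torus. Here $h$ is holomorphic,
the $\lambda_j$ are integer vectors, and the $a_j$ are independent with $|a_j|<1$.

To continue to $|a_j|<\rho$, write $\G(u)$ as a finite combination of fractions
$1/(1-p^iq^{i'}u)$ plus a function holomorphic for $0<|u|<\rho'$. The coefficients are
meromorphic in $p,q$. We get finitely many integrals whose denominators are products
of binomials $1-b_jz^{\lambda_j}$, with distinct $j$ and $|b_j|<\rho$.

If the $\lambda_j$ in a denominator are linearly dependent, these binomials have no
common zero for generic $a$. By the Nullstellensatz, the fraction then splits into
fractions with fewer factors. The new coefficients are rational in $b$ and Laurent
polynomial in $z$. If the $\lambda_j$ are independent, a shift of the torus depending
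only on $\rho$ and the $\lambda_j$ achieves $|b_jz^{\lambda_j}|<1$. For large $\rho'$
this shift meets no other singularity. This proves meromorphy. It is inherited by
every family of parameters that meets the admissible domain.

\smallskip
{\bf Residues for $D_n$.} Let $\Phi$ be invariant under permutations and inversions,
and holomorphic for $\rho^{-1}\leq|z_j|\leq\rho$, where $\rho>1$ is close to $1$.
Continue $\int d\mu^D_n\,\Phi\prod_{i,j}\G(s_iz_j^{\pm1})$ to generic parameters with
$1<|s_i|\leq\rho$ for $i\in O$ and $|s_i|<1$ otherwise, where $|O|\leq n$. The result is
\begin{multline}\label{res}
\sum_{J\subset O}\frac{\prod_{i\leq j\in J}\G(s_is_j)\prod_{i\notin J,\,j\in J}\G(s_is_j^{\pm1})}
{\prod_{i<j\in J}\G(1/s_is_j)}\\
\times\int_{|z_l|=1}d\mu^D_{n-|J|}(z)\,\Phi\big(z,(s_j)_{j\in J}\big)
\prod_l\frac{\prod_{i\notin J}\G(s_iz_l^{\pm1})}{\prod_{j\in J}\G(z_l^{\pm1}/s_j)}.
\end{multline}
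In this formula the integrals are taken literally over the unit torus.

To prove it, move the parameters across the unit circle one at a time, as in \cite{vDS1}.
When $s_j$ crosses, a $d$-fold integral acquires $2d$ equal residues at
$z_l=s_j^{\pm1}$, each with a factor $\kappa^{-1}$. The factor $2d/\kappa$ turns the
normalization of $d\mu^D_d$ into that of $d\mu_{d-1}^D$. Terms with two variables at
$s_j^{\pm1}$ vanish because the measure does. The other factors come from evaluating
the integrand at $z_l=s_j$. If $|O|=1$, the argument needs holomorphy of $\Phi$ only
with one variable off the unit circle.

\smallskip
{\bf A pinch for $A_{r-1}$.} Let $h(\xi)=\sum_\nu h_\nu\xi^\nu$ be holomorphic near
$|\xi_1|=\dots=|\xi_r|=1$, and let $|B|<1$ be close to $1$. Expanding in geometric
series, we find that the mean of $h(\xi)/\prod_a(1-\xi_a)$ over the torus
$\prod\xi_a=B$, $|\xi_a|=|B|^{1/r}$, equals
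\begin{equation}\label{pinch}
\frac{\sum_\nu h_\nu B^{\max_a\nu_a}}{1-B}=\frac{h(1,\dots,1)}{1-B}+O(1),\qquad B\to1.
\end{equation}
To obtain \eqref{bar}, expand $\prod_{i>4}(1-y_a/s_i)^{-1}$ in partial fractions for
each $a$. In the term with poles at $y_a=s_{i_a}$ put $\xi_a=y_a/s_{i_a}$.
For generic phases, $\prod\xi_a$ tends to $1$ only if $(i_1,\dots,i_r)$ is a
permutation of $(5,\dots,L)$. The other terms stay bounded.

\end{document}
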